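\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\mathcal S}

\begin{document}

\title[Sharp conformal bounds for the $p$-Laplacian]{Sharp conformal bounds for the eigenvalues of the $p$-Laplacian under critical integral Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois and Provenzano bounded the variational eigenvalues of the $p$-Laplacian, $1<p\le n$, in the conformal class of a metric with a pointwise lower Ricci bound. We show that the scale invariant $L^{n/2}$ norm of the curvature defect is enough, in every dimension $n\ge2$ and for all $1<p\le n$. The dependence of our bound on $n$ and $p$ is explicit, and of optimal order for $p\ge2$. We also show that the coefficient of the curvature term can be any number larger than $((n-1)/p)^p$, both in the original inequality and, on compact manifolds, in the integral one. For $p\ge2$ this threshold is optimal, and the exponent $n/2$ cannot be lowered.
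\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\Omega$ be a bounded domain with smooth boundary in a connected Riemannian manifold $(M,g)$ of dimension $n\ge2$. We allow $\Omega=M$ when $M$ is compact. For $p>1$, the problem
\[
-\dv(|\nabla u|^{p-2}\nabla u)=\mu|u|^{p-2}u\quad\text{in }\Omega,
\]
with Neumann boundary conditions, has a sequence $0=\mu^g_{1,p}<\mu^g_{2,p}\le\cdots$ of variational eigenvalues, whose definition is recalled in Section \ref{pre}. We are interested in upper bounds which are uniform in a conformal class.

For $p=2$ and a fixed metric with a lower Ricci bound, estimates compatible with Weyl's law were obtained by Buser \cite{Bu} and, for domains, by Colbois and Maerten \cite{CM}. Conformal bounds for all eigenvalues are due to Korevaar \cite{Kor}; see also \cite{GNY}. Hassannezhad \cite{Ha} separated the geometry from the index, and Kokarev \cite{Kok} gave bounds in terms of the conformal volume. For general $p$, Matei \cite{Ma} treated the first positive eigenvalue and showed that no conformal bound exists if $p>n$. The main theorem of Colbois and Provenzano \cite[Theorem 1.1]{CP} covers the whole variational spectrum: if $g_0$ is complete, $\Ric_{g_0}\ge-(n-1)\kappa^2$, $g\in[g_0]$ and $1<p\le n$, then
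\begin{equation}\label{CP}
\mu^g_{k,p}|\Omega|_g^{p/n}\le A_{p,n}\kappa^p|\Omega|_{g_0}^{p/n}+B_{p,n}k^{p/n}.
\end{equation}

The proof of \eqref{CP} rests on covering properties of balls. For this reason it needs a pointwise curvature bound, and its constants involve covering numbers. For a fixed metric, upper bounds for the first eigenvalue are known under $L^q$ assumptions on the curvature with $q>n/2$ \cite{PS,SW} and under Kato conditions \cite{RW}. Durham \cite{Du} extended Cheng's sharp bound \cite{Ch} for the bottom of the spectrum of an open manifold to curvature defects in $L^q$, $q\ge 3/2$.

We improve both the hypothesis and the constants in \eqref{CP}. Throughout the paper $(M,g_0)$ is complete with Ricci curvature bounded from below. The value of this lower bound never enters our estimates. What enters is a constant $\kappa\ge0$ and a function $\rho\ge0$ such that
\begin{equation}\label{hyp}
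\Ric_{g_0}\ge-(n-1)(\kappa^2+\rho),\qquad \|\rho\|:=\Big(\int_M\rho^{n/2}dv_{g_0}\Big)^{2/n}<\infty .
\end{equation}

\begin{thm}\label{main}
There is an absolute constant $C$ such that, if \eqref{hyp} holds and $1<p\le n$, then for all bounded smooth domains $\Omega\subseteq M$, all $g\in[g_0]$ and all $k\ge1$,
\[
p\,(\mu^g_{k,p})^{1/p}|\Omega|_g^{1/n}\le C\Big(n\,\kappa|\Omega|_{g_0}^{1/n}+n\,\|\rho\|^{1/2}+\sqrt n\,k^{1/n}\Big).
\]
\end{thm}

No smallness of $\|\rho\|$ is required. For $\rho=0$ we recover \eqref{CP}, with $A_{p,n}=(2Cn/p)^p$ and $B_{p,n}=(2C\sqrt n/p)^p$. Our second result identifies the coefficient of the curvature term.

\begin{thm}\label{sharp}
For all $n\ge2$ and $\varepsilon>0$ there is $B_{n,\varepsilon}$ such that the following holds in the setting of Theorem \ref{main}.
\begin{enumerate}[i)]
\item If $\rho=0$, then
\[
p\,(\mu^g_{k,p})^{1/p}|\Omega|_g^{1/n}\le (n-1+\varepsilon)\,\kappa|\Omega|_{g_0}^{1/n}+B_{n,\varepsilon}k^{1/n}.
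\]
\item If $M$ is compact and $\kappa=0$, then
\[
p\,(\mu^g_{k,p})^{1/p}|\Omega|_g^{1/n}\le (n-1+\varepsilon)\,\|\rho\|^{1/2}+B_{n,\varepsilon}k^{1/n}.
\]
\end{enumerate}
\end{thm}

Thus every $A_{p,n}>((n-1)/p)^p$ is admissible in \eqref{CP}. On compact manifolds the bounds of \cite{Ha,CP} are expressed through the min-conformal volume $V([g])$, the infimum of $|M|_{g_0}$ over all $g_0\in[g]$ with $\Ric_{g_0}\ge-(n-1)$. We can replace it by
\[
W([g]):=\inf\Big\{\int_M\rho^{n/2}dv_{g_0}:\ g_0\in[g],\ \rho\ge0,\ \Ric_{g_0}\ge-(n-1)\rho\Big\}\le V([g]).
\]

\begin{cor}\label{cor}
Let $1<p\le n$ and $A>((n-1)/p)^p$. There is $B=B(n,p,A)$ such that, for all compact $n$-manifolds $(M,g)$ and all $k\ge1$,
\[
\mu^g_{k,p}|M|_g^{p/n}\le A\,W([g])^{p/n}+B\,k^{p/n}.
\]
\end{cor}

The next statement says in what sense these results are optimal, and shows that $W$ can be much smaller than $V$.

\begin{prop}\label{opt}
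Let $2\le p\le n$.
\begin{enumerate}[i)]
\item If \eqref{CP} holds for all compact $M=\Omega$, then $A_{p,n}\ge((n-1)/p)^p$ and $B_{p,n}\ge(\sqrt n/p)^p$. The first inequality is strict if $p>2n/3$.
\item Theorem \ref{main} fails on compact manifolds, whatever the constants, if $\|\rho\|$ is replaced by $|M|_{g_0}^{2/n-1/q}\|\rho\|_{L^q}$ with $0<q<n/2$.
\item If $n\ge3$, there are compact $n$-manifolds $(M_j,g_j)$ with $W([g_j])\to0$ and $V([g_j])\to\infty$.
\end{enumerate}
\end{prop}

We make no claim of optimality for $p<2$. Outside the two cases of Theorem \ref{sharp} we obtain the curvature coefficients only up to the absolute factor $C$.

Instead of decomposing $\Omega$ into capacitors, we sample test functions at random from a heat kernel. This kernel belongs to an auxiliary conformal metric, found by solving a semilinear equation, which has controlled volume and a lower bound on its Bakry--\'Emery tensor. Such time changes were studied by Sturm \cite{St}, and Carron, Mondello and Tewodrose \cite{CMT} used them to absorb a Kato bound. In our situation there is no uniform control on the drift, and no doubling property is available. As a substitute we adapt Bamler's concentration and entropy estimates for Ricci flows \cite{Ba}. The main new step is an entropy bound for \emph{time averages} of the heat kernel (Lemma \ref{avg}). It uses the principle that positive curvature slows down the growth of entropy, which also underlies the work of Ge \cite{Ge}.

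Section \ref{pre} reduces the problem to the construction of a kernel, Section \ref{heat} constructs it, and Section \ref{proofs} contains the proofs of the two theorems. Proposition \ref{opt} is proved in Appendix \ref{app}.

\section{Preliminaries and notation}\label{pre}

The letter $C$ denotes absolute constants, which may change from line to line. Any dependence on parameters is shown by subscripts. The variational eigenvalues are
\[
\mu^g_{k,p}=\inf_F\max_{u\in F}\mathcal R_p(u),\qquad \mathcal R_p(u)=\frac{\int_\Omega|\nabla u|_g^p\,dv_g}{\int_\Omega|u|^p\,dv_g},
\]
where $F$ runs over the compact symmetric subsets of $W^{1,p}(\Omega)\setminus\{0\}$ of Krasnoselskii genus at least $k$. If $v_1,\dots,v_k$ are nonzero and $v_iv_j=0$ for $i\ne j$, then testing with a sphere in their span gives $\mu^g_{k,p}\le\max_i\mathcal R_p(v_i)$; see \cite[Lemma 2.1]{CP}. Moreover
\begin{equation}\label{mono}
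p\,(\mu^g_{k,p})^{1/p}\le q\,(\mu^g_{k,q})^{1/q}\qquad\text{for }1<p<q.
\end{equation}
This is Lindqvist's argument \cite{Li}. The map $u\mapsto v=|u|^{q/p-1}u$ is odd and continuous from $W^{1,q}$ to $W^{1,p}$, so it does not decrease the genus, and H\"older's inequality gives $p\,\mathcal R_p(v)^{1/p}\le q\,\mathcal R_q(u)^{1/q}$. Hence \emph{it suffices to prove Theorems \ref{main} and \ref{sharp} for $p=n$}.

Let $\nu$ be the probability measure $\nu(E)=|E\cap\Omega|_g/|\Omega|_g$. Fix a metric $h\in[g]$ and write $dx$, $dy$ for its volume element. A \emph{kernel} is a smooth function $K>0$ on $M\times M$ with $\int K(y,x)\,dx=1$ for all $y$. Differential operators and semigroups always act on the first variable $y$. We set
\[
K(y,S)=\int_SK(y,x)\,dx,\quad \nu K(S)=\int K(y,S)\,d\nu(y),\quad I_q[K](y)=\int K|\nabla\log K|_h^q\,dx .
\]
The following lemma turns a well localized kernel into disjointly supported functions, with almost no loss. Random constructions of disjoint test functions are familiar in spectral graph theory; see for instance \cite{LOT}.

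\begin{lem}\label{sample}
Let $K$ be a kernel, $0<\eta\le1/4$, and $Y\subseteq\Omega$ a Borel set with $\nu(Y)>0$. Suppose that for each $y\in Y$ there is a Borel set $S_y$ with
\[
K(y,S_y)\ge1-\eta,\qquad k\,\nu K(S_y)\le\eta^{5n}\nu(Y).
\]
Then, for every Lipschitz function $\xi$ with $1_Y\le\xi\le1$,
\[
n\,(\mu^g_{k,n}|\Omega|_g)^{1/n}\le\frac{1+\eta}{(1-2\eta)\nu(Y)^{1/n}}\bigg[\Big(\int_\Omega\xi^nI_n[K]\,dy\Big)^{1/n}+n\|\nabla\xi\|_{L^n(\Omega)}\bigg].
\]
\end{lem}

\begin{proof}
Put $\alpha=(1-2\eta)^n\nu(Y)$ and $Q=2^{n+6}k/(\alpha\eta^2)$. Let $b$ be the density of the probability measure $m=\nu K$, and define
\[
u_x(y)=\xi(y)\Big(\big(K(y,x)/b(x)\big)^{1/n}-Q^{1/n}\Big)_+ .
\]
Then $\int u_x^n\,d\nu\le1$ for all $x$, and $m\{x:u_x(y)>0\}\le1/Q$ for all $y$. For $y\in Y$ we have $Q\,m(S_y)\le4^{n+3}\eta^{5n-2}\le\eta^n$. Minkowski's inequality on $S_y$ therefore gives $\int u_x(y)^ndm(x)\ge(1-2\eta)^n$, so that $\iint u_x^n\,d\nu\,dm\ge\alpha$. Let $\mathcal E>0$ be any number such that $n\mathcal E^{1/n}$ is at least the square bracket in the statement. By Minkowski's inequality again, $\int\!\int_\Omega|\nabla u_x|^ndy\,dm\le\mathcal E$.

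Choose $J=\lceil4k/(\alpha\eta)\rceil$ independent points $x_i$ with law $m$, and put
\[
u_i=u_{x_i},\qquad v_i=\big(u_i-\max_{j\ne i}u_j\big)_+ .
\]
Then $v_iv_j=0$ for $i\neq j$. Let $\chi_i(y)$ be the indicator of the event that $u_j(y)>0$ for some $j\ne i$. It is independent of $x_i$, and its expectation is at most $\gamma:=J/Q\le2^{-n-3}\eta$. Where $\chi_i=0$ we have $v_i=u_i$. At almost every point where $v_i>0$ and $\chi_i=1$, we have $\nabla v_i=\nabla u_i-\nabla u_j$ for some $j\ne i$, and $\chi_j=1$. Hence $\sum|\nabla v_i|^n\le\sum(1+2^n\chi_i)|\nabla u_i|^n$ almost everywhere, and
\[
\mathbb E\sum_i\int v_i^n\,d\nu\ge(1-\gamma)J\alpha,\qquad \mathbb E\sum_i\int_\Omega|\nabla v_i|^ndy\le(1+2^n\gamma)J\mathcal E .
\]
Call $i$ good if $\int_\Omega|\nabla v_i|^ndy<(1+\eta)\alpha^{-1}\mathcal E\int v_i^nd\nu$. As $\int v_i^nd\nu\le1$, the expected number of good indices is at least
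\[
\mathbb E\sum_{i\text{ good}}\int v_i^nd\nu\ge J\alpha\Big(1-\gamma-\frac{1+2^n\gamma}{1+\eta}\Big)\ge\frac{J\alpha\eta}4\ge k .
\]
So some sample has $k$ good indices. Since the $n$-energy is conformally invariant, this gives $\mu^g_{k,n}|\Omega|_g\le(1+\eta)\mathcal E/\alpha$.
\end{proof}

\section{Localization of a measure by heat kernels}\label{heat}

In this section we assume that $\kappa>0$ and that $\rho$ is smooth and bounded. This costs an arbitrarily small increase of $\kappa$ and $\|\rho\|$, because the smallest $\rho$ allowed in \eqref{hyp} is continuous and bounded. Given $N\ge0$, fix $\psi\in C_c^\infty(M)$ with $\psi\,dv_{g_0}\ge N\nu$ and $\int\psi\,dv_{g_0}\le2N$.

\begin{lem}\label{metric}
There is a smooth bounded function $\phi$ with bounded gradient such that
\begin{equation}\label{pde}
\tfrac1{n-1}\dv_{g_0}\big(e^{(n-2)\phi}\nabla_{g_0}\phi\big)=e^{n\phi}-(\kappa^2+\rho)e^{(n-2)\phi}-\psi,
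\end{equation}
and such that $h=e^{2\phi}g_0$ satisfies, for every bounded Borel set $E$,
\begin{equation}\label{vol}
|E|_h\le2^n\kappa^n|E|_{g_0}+2^n\|\rho\|^{n/2}+8N .
\end{equation}
\end{lem}

\begin{proof}
The equation is semilinear in the unknown $e^{(n-2)\phi}$ (in $\phi$ if $n=2$). The constant $\log\kappa$ is a subsolution and a large constant is a supersolution. We solve between them, on $M$ if it is compact, and otherwise on the domains of a smooth exhaustion with boundary value $\log\kappa$.

Choose $c\in(2,4)$ so that $O=\{e^{2\phi}>c\kappa^2\}$ has smooth boundary, and integrate \eqref{pde} over $O$. The boundary term is nonpositive, so H\"older's inequality gives
\[
\tfrac12|O|_h\le\|\rho\|\,|O|_h^{1-2/n}+2N.
\]
Thus $|O|_h\le\max\{(4\|\rho\|)^{n/2},8N\}$, which implies \eqref{vol}. By interior estimates a subsequence converges locally smoothly, and \eqref{vol} persists. Finally, when the Ricci curvature is bounded below, a bounded function with bounded Laplacian has bounded gradient.
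\end{proof}

In the rest of this section all geometric objects refer to the complete metric $h$. Put
\[
U=(n-2)\phi,\qquad L=\Delta-\langle\nabla U,\nabla\,\cdot\,\rangle=e^{-2\phi}\Delta_{g_0},\qquad\lambda=(n-1)(n-2).
\]
Equation \eqref{pde} says that $\Delta\phi=(n-1)\big(1-(\kappa^2+\rho)e^{-2\phi}-\psi e^{-n\phi}\big)$. The formula for a conformal change reads
\[
\Ric+\nabla^2U=\Ric_{g_0}-(\Delta\phi)h+(n-2)(|\nabla\phi|^2h-d\phi\otimes d\phi).
\]
Therefore, for every tangent vector $X$,
\begin{equation}\label{BE}
(\Ric+\nabla^2U)(X,X)\ge(n-1)(\psi e^{-n\phi}-1)|X|^2+\tfrac1n|\nabla U\wedge X|^2 .
\end{equation}

Let $P_t=e^{tL}$ and write $P_t(y,dx)=H_t(y,x)\,dx$. Since $\Ric+\nabla^2U\ge-(n-1)$, each $H_t$ is a kernel. With $\beta(t)=2n+1/t$, the reverse logarithmic Sobolev inequality and the log-Harnack inequality give
\begin{gather}
|\nabla P_tu|^2\le\beta(t)\,P_tu\,\big(P_t(u\log u)-P_tu\log P_tu\big),\label{rls}\\
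P_t\log u(y)\le\log P_tu(y')+\tfrac14\beta(t)\,d(y,y')^2\label{lh}
\end{gather}
for bounded $u\ge0$. We also have $|\nabla P_tu|\le e^{(n-1)t}P_t|\nabla u|$. For these facts see \cite[Chapters 3 and 5]{BGL} or \cite[Section 2.3]{Wa}. We use freely that a nonnegative supersolution of an inhomogeneous heat equation dominates the solution given by Duhamel's formula.

For example, $w=e^U$ satisfies $Lw=w\Delta U\le\lambda w(1-\psi e^{-n\phi})$. Hence
\[
w\ge e^{-\lambda t}P_tw+\lambda\int_0^te^{-\lambda s}P_s(w\psi e^{-n\phi})\,ds.
\]
Since $H_t(y,x)w(x)$ is symmetric, it follows that for all $x$
\begin{equation}\label{subinv}
\int H_t(y,x)\,dy\le e^{\lambda t},\qquad N\lambda\int_0^\infty e^{-\lambda s}\int H_s(y,x)\,d\nu(y)\,ds\le1 .
\end{equation}

\begin{lem}\label{basic}
Let $t>0$ and let $K=\int H_s\,a(ds)$, where $a$ is a probability measure with compact support in $[t,\infty)$. Then, for $q\ge1$,
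\begin{gather}
I_2[K]\le\tfrac n2\beta(t),\qquad I_q[K]\le\big(\max\{n,q\}\,\beta(t)\big)^{q/2},\label{fisher}\\
\int K(y,x)\log\frac{K(y,x)}{K(y',x)}\,dx\le\tfrac14\beta(t)\,d(y,y')^2.\label{KL}
\end{gather}
Moreover, for every $y$ there is a point $o_t=o_t(y)$ such that
\begin{equation}\label{centre}
\int\exp\Big(\frac{d(o_t,x)^2}{9te^{2nt}}\Big)H_t(y,x)\,dx\le e^{5n},\qquad\int d(o_t,x)^2H_t(y,x)\,dx\le45nte^{2nt}.
\end{equation}
\end{lem}

\begin{proof}
By convexity it suffices to prove \eqref{fisher} and \eqref{KL} for $K=H_t$. Then \eqref{KL} is the dual form of \eqref{lh}.

For \eqref{fisher} we argue as in \cite[Section 2]{Ge}. Fix $y$, put $Z=\nabla\log H_t(y,\cdot)$ and $\beta=\beta(t)$, and let $\mathbb E$ denote integration against $P_t(y,\cdot)$. Given $X\in T_yM$ and a compactly supported cutoff $0\le\chi\le1$, apply \eqref{rls} to $u=\chi e^{\langle X,Z\rangle}/\mathbb E\chi e^{\langle X,Z\rangle}$. As $\nabla P_tu(y)=\mathbb EuZ$, we get
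\[
\log\mathbb E\chi e^{\langle X,Z\rangle}\le\langle X,\mathbb EuZ\rangle-\mathbb Eu\log u\le\langle X,\mathbb EuZ\rangle-|\mathbb EuZ|^2/\beta\le\beta|X|^2/4 .
\]
Let $\chi\uparrow1$. Expanding at $X=0$ gives $\mathbb E|Z|^2\le n\beta/2$. Averaging over a Gaussian $X$ with covariance $\beta^{-1}\mathrm{Id}$ gives $\mathbb Ee^{|Z|^2/2\beta}\le2^{n/2}$. Hence $\mathbb E|Z|^q\le2^{n/2}(q\beta/e)^{q/2}$. This proves \eqref{fisher} for $q\ge n$, and H\"older's inequality covers $q<n$.

For \eqref{centre} we follow \cite[Section 3]{Ba}. Let $\mathcal L=L\oplus L$ on $M\times M$. Along a minimizing geodesic $\gamma$ of length $d$, with parallel normal frame $E_i$, apply the second variation formula to the fields $\cos(\pi s/2d)E_i$ and $\sin(\pi s/2d)E_i$. Adding the results and the drift terms,
\[
\mathcal Ld\le\frac{(n-1)\pi^2}{4d}-\int_\gamma(\Ric+\nabla^2U)(\gamma',\gamma').
\]
Thus $\mathcal Ld^2\le5n+2nd^2$ off the cut locus. This also holds in distributions, since $d^2$ is locally semiconcave. Note that $|\nabla d^2|^2=8d^2$. Let $c(s)$ solve $c'=2nc+8c^2$ on $[0,t]$ with $c(t)=1/t$, so that $1/c(0)\le9te^{2nt}$. Then $\exp(c(s)d^2+5ns/t)$ is a supersolution of $\partial_s-\mathcal L$. Evaluating at $(y,y)$ gives $(P_t\otimes P_t)e^{c(0)d^2}(y,y)\le e^{5n}$. Now \eqref{centre} follows from Fubini's theorem and Jensen's inequality.
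\end{proof}

For $K$ as in Lemma \ref{basic} let $\Ent[K](y)=\int K\log K\,dx$. The negative part of this integral is bounded uniformly in $y$. Indeed, $\phi$ is bounded, so the comparison theorems for $g_0$ show that $\int d(y,x)^2K\,dx$ is bounded and that volumes grow at most exponentially. For fixed $x$ the function $u=P_sK(\cdot,x)$ is bounded, and $(\partial_s-L)(u\log u)=-|\nabla u|^2/u$. Integrating Duhamel's formula in $x$ gives
\begin{equation}\label{deb}
\Ent[P_sK]=P_s\Ent[K]-\int_0^sP_rI_2[P_{s-r}K]\,dr .
\end{equation}
We also need two elementary facts about probability densities $f$. First, if $f$ is a convex combination of $f_1,\dots,f_\ell$, then $\int f\log f\ge\min_i\int f_i\log f_i-\log\ell$. Second, by Jensen's inequality, for every $o\in M$ and $t>0$,
\begin{equation}\label{gibbs}
\int f\log f\ge-\frac1t\int d(o,\cdot)^2f-\log G(t),\qquad G(t):=\sup_{o'\in M}\int e^{-d(o',x)^2/t}dx .
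\end{equation}

\begin{lem}\label{gauss}
For $0<t\le1/n$ we have $G(t)\le(Ct)^{n/2}$.
\end{lem}

\begin{proof}
Since $\phi$ is bounded and Lipschitz, Bishop's inequality for $g_0$ gives $G(t)\le(1+o(1))(\pi t)^{n/2}$ as $t\to0$. By \eqref{centre} and \eqref{gibbs}, $\Ent[H_t]\ge-\frac n2\log(Ct)$ on $M$ for all sufficiently small $t$. By \eqref{deb} and $I_2[H_s]\le\frac n{2s}+n^2$, the same bound holds for all $t\le1/n$, with $C$ replaced by $e^2C$. Now $\beta(t)\le3/t$, so Jensen's inequality and \eqref{KL} give
\[
\log\int H_t(o,x)H_t(y,x)\,dx\ge\int H_t(o,x)\log H_t(y,x)\,dx\ge-\tfrac n2\log(Ct)-d(o,y)^2/t .
\]
Exponentiate, integrate in $y$, and use \eqref{subinv} with $\lambda t\le n$.
\end{proof}

The second inequality in \eqref{subinv} controls $\nu H_s$ only on average in $s$, so we need an entropy bound for time averages. The difficulty is that the centres $o_s(y)$ may move very fast. We show that when they do, the last term in \eqref{BE} forces the entropy to change slowly.

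\begin{lem}\label{avg}
Let $n\ge3$ and $K_t=\frac1t\int_{2t}^{3t}H_s\,ds$. Then $\Ent[K_t]\ge-\frac n2\log(Ct)$ on $M$ for $0<t\le1/n$.
\end{lem}

\begin{proof}
Fix $t\le1/n$ and $y\in M$. Consider the probability measure $m=\frac1{3t}\int_0^{3t}P_r(y,\cdot)\,dr$ and the function
\[
\mathcal A(y')=\int_t^{6t}\!\!\int\big(|\Delta H_s|+|\nabla U\wedge\nabla H_s|\big)(y',x)\,dx\,ds .
\]

\noindent{\bf Step 1 (a Bochner estimate).} Let $f=\log H_s$ and $\mathcal B_s=\int H_s\big((\Delta f)^2+|\nabla U\wedge\nabla f|^2\big)dx$. By Bochner's formula and \eqref{BE},
\[
(\partial_s-L)(H_s|\nabla f|^2)\le-\tfrac2nH_s\big((\Delta f)^2+|\nabla U\wedge\nabla f|^2\big)+2nH_s|\nabla f|^2 .
\]
Integrate in $x$ over a compact set, apply Duhamel's formula, and let the set exhaust $M$. Since $I_2[H_s]\le3n/2t$ for $s\ge t$, we obtain $\int_t^{t'}P_{t'-s}\mathcal B_s\,ds\le Cn^2/t$ for $t\le t'\le9t$. Integration in $t'$ gives $\int_t^{6t}\!\int\mathcal B_s\,dm\,ds\le Cn^2/t$. As $|\Delta H_s|\le H_s(|\Delta f|+|\nabla f|^2)$, the Cauchy--Schwarz inequality yields
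\begin{equation}\label{Abound}
\int\mathcal A\,dm\le Cn .
\end{equation}
Let $A=C_1n^2$, where $C_1$ is a large absolute integer, and put
\[
E=\{\mathcal A\le A\}\cap\{\sqrt t\,|\nabla U|\le A^2\}.
\]

\noindent{\bf Step 2 (large drift).} Suppose that $m(E)\le1/A$. Let $K=P_rK_t$ with $0\le r\le3t$. Then $tLK=H_{3t+r}-H_{2t+r}$, and
\[
|\nabla U||\nabla K|\le|\nabla U\wedge\nabla K|+|\Delta K|+|LK|.
\]
Hence $|\nabla U|\,I_1[K]\le(\mathcal A+2)/t$. On the set $\{\mathcal A\le A\}\setminus E$ we get $I_1[K]\le2/(A\sqrt t)$, and so by \eqref{fisher}
\[
I_2[K]\le I_1[K]^{2/3}I_4[K]^{1/3}\le C(n/A)^{2/3}/t .
\]
By \eqref{Abound} the complement of this set has $m$-measure at most $Cn/A$, and there $I_2[K]\le3n/2t$. Thus for $s\le3t$
\[
\int_0^sP_rI_2[P_{s-r}K_t](y)\,dr\le C(n/A)^{2/3}+Cn^2/A\le\tfrac12\log2,
\]
if $C_1$ is large enough. Since $K_{2t}=\frac12(P_{2t}K_t+P_{3t}K_t)$ and $n\ge3$, identity \eqref{deb} gives
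\begin{equation}\label{case1}
\Ent[K_{2t}](y)\ge\inf_M\Ent[K_t]-\tfrac32\log2\ge\inf_M\Ent[K_t]-\tfrac n2\log2 .
\end{equation}

\noindent{\bf Step 3 (moderate drift).} Suppose that $m(E)>1/A$. Choose $r\le3t$ with $\alpha:=P_r(y,E)>1/A$. For $s\in[4t,6t]$ the function
\[
F_s=\int_EH_{s-r}(y',\cdot)\,P_r(y,dy')\le H_s(y,\cdot)
\]
has integral $\alpha$. For $y'\in E$ we have, because $|\partial_sH_s|\le|\Delta H_s|+|\nabla U||\nabla H_s|$,
\[
\int_t^{6t}\!\!\int|\partial_sH_s(y',x)|\,dx\,ds\le A+7\sqrt nA^2\le A^3 .
\]
So the curve $s\mapsto F_s$ has length at most $\alpha A^3$ in $L^1$. Cut $[4t,6t]$ into at most $A^3$ intervals, on each of which the curve has length at most $\alpha$.

If $s,s'$ lie in the same interval, then $\int\min\{H_s,H_{s'}\}(y,x)\,dx\ge\alpha/2>1/2A$. By \eqref{centre} and $\log(4A)\le Cn$, the density $H_s(y,\cdot)$ has mass at most $1/4A$ outside $B(o_s,C\sqrt{nt})$, and likewise for $s'$. The two balls therefore meet. It follows that the average of $H_s(y,\cdot)$ over each interval has second moment at most $Cnt$ about some point. By \eqref{gibbs} and Lemma \ref{gauss},
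\begin{equation}\label{case2}
\Ent[K_{2t}](y)\ge-\tfrac n2\log(Ct)-3\log A\ge-\tfrac n2\log(2C_2t)
\end{equation}
with an absolute constant $C_2$.

\noindent{\bf Step 4 (induction on the scale).} Since $\nabla U$ is bounded, \eqref{Abound} shows that Step 3 applies at every $y$ when $t$ is small enough. So $\inf_M\Ent[K_t]\ge-\frac n2\log(C_2t)$ for all small $t$. By \eqref{case1} and \eqref{case2}, this inequality passes from $t$ to $2t$ as long as $t\le1/n$.
\end{proof}

By a \emph{$T$-average} we mean a kernel $\int a(s)H_s\,ds$, where $a\le3/T$ is a probability density on $[T,3T]$. The next proposition is the main result of this section.

\begin{prop}\label{loc}
For $T\ge1/n$ and $0<\eta\le1/4$ there is a constant $D=D(n,T,\eta)$ such that, for every $T$-average $K$ and every $y\in M$, some open set $S_y$ satisfies
\[
K(y,S_y)\ge1-\eta,\qquad N\,\nu K(S_y)\le D .
\]
Moreover $D(n,1/n,1/4)\le(C/n)^{n/2}$.
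\end{prop}

\begin{proof}
Let first $n\ge3$. Put $R^2=135nTe^{6nT}/\eta$ and $S_y=\bigcup_{T\le s\le3T}B(o_s(y),R)$. By \eqref{centre}, $K(y,S_y)\ge1-\eta$.

To estimate $|S_y|_h$, let $t=1/n$ and $F=n\int_0^{3T+3t}H_s(y,\cdot)\,ds$. Then $\int F=3nT+3$, and $F\ge P_sK_t(y,\cdot)$ for $s\le3T$. Let $y'\in B(o_s,R)$. Apply \eqref{KL} to $K_t$ at the points $y'$ and $y''$, and average over $y''$ with respect to $P_s(y,\cdot)$. The mean of $d(y',y'')^2$ is at most $4R^2$. By the concavity of the logarithm and Lemma \ref{avg},
\[
\log\int K_t(y',x)F(x)\,dx\ge\int K_t(y',x)\log P_sK_t(y,x)\,dx\ge-\tfrac n2\log(C/n)-3nR^2 .
\]
Exponentiating, integrating over $y'\in S_y$ and using \eqref{subinv}, we find
\[
|S_y|_h\le(3nT+3)\,e^{3n+3nR^2}(C/n)^{n/2}.
\]
By \eqref{subinv} again, the density of $N\nu K$ is at most $3e^{3\lambda T}/(\lambda T)$. We take for $D$ the product of these two bounds. For $T=1/n$ and $\eta=1/4$, the radius $R$ is an absolute constant and $2/3\le\lambda T\le n$, which gives the last assertion.

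Let now $n=2$. Then $L=\Delta$, and by \eqref{BE} the Gauss curvature $\mathcal K$ of $h$ satisfies $(\mathcal K+1)\,dv_h\ge N\nu$. On a complete manifold with sectional curvature at least $-1$, the integral of the scalar curvature over a unit ball is bounded above by a dimensional constant \cite{Pe}. Covering by unit balls, we get $N\nu(B(y,r))\le Ce^{2r}$. By Laplacian comparison, $\Delta\cosh^3d(y',\cdot)\le12\cosh^3d(y',\cdot)$. Hence $K(y',M\setminus B(y',r))\le8e^{36T-3r}$ for all $y'$ and $r$. Take $S_y=B(y,R)$ with $8e^{36T-3R}=\eta$. Then
\[
N\,\nu K(S_y)\le8Ne^{36T+3R}\int e^{-3d(y,y')}d\nu(y')\le Ce^{36T+3R}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{proofs}

Recall that by \eqref{mono} we may assume $p=n$.

\begin{proof}[Proof of Theorem \ref{main}]
Construct $h$ with $N=4^{5n}D(n,1/n,1/4)\,k$, so that $N^{1/n}\le Ck^{1/n}/\sqrt n$. Let $K=n\int_{1/n}^{2/n}H_s\,ds$. By Proposition \ref{loc}, Lemma \ref{sample} applies with $Y=\Omega$, $\xi=1$ and $\eta=1/4$. By \eqref{fisher}, $I_n[K]\le(3n^2)^{n/2}$. Hence
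\[
n\,(\mu^g_{k,n}|\Omega|_g)^{1/n}\le Cn|\Omega|_h^{1/n},
\]
and \eqref{vol} completes the proof.
\end{proof}

To reach the constant $n-1$ we average over a long time, so that $K$ becomes almost harmonic. For $T\ge1$ and $0\le r\le1$ define the $T$-averages
\[
K^r=\int_T^{2T}a(s)H_{s+r}\,ds=P_rK^0,\qquad a(s)=\frac8{3T}\sin^4\frac{\pi s}T .
\]
Integration by parts gives $LK^r=-\int a'(s)H_{s+r}\,ds$. By Jensen's inequality, $\theta=LK^r/K^r$ satisfies
\begin{equation}\label{theta}
\int K^r\theta^4dx\le\int_T^{2T}a\,|a'/a|^4ds=(4\pi/T)^4 .
\end{equation}
Note that the bounds \eqref{fisher} for $K^r$ are uniform in $T\ge1$. We combine \eqref{theta} with an integral version of Yau's gradient estimate in its sharp form \cite{LW}. For harmonic functions, related computations appear in \cite{Du}.

\begin{lem}\label{boch}
Let $u>0$ be smooth on an $n$-manifold with $\Ric\ge-(n-1)\varrho$, and put $z=|\nabla\log u|$ and $\sigma=\Delta u/u$. Let $q\ge3$ and $0<\delta<1$. Let $\chi$ be Lipschitz with compact support, contained in $\{z>0\}$ if $q<4$. Then
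\[
(1-\delta)\int\chi^2uz^q\le\int\Big((n-1)^2\varrho\chi^2+\frac{C_n}{\delta q}|\nabla\chi|^2\Big)uz^{q-2}+C_{n,q,\delta}\int\chi^2u\,\sigma^2z^{q-4}.
\]
\end{lem}

\begin{proof}
Put $f=\log u$, so that $\Delta f=\sigma-z^2$. On $\{z>0\}$ let $z'=\langle\nabla z,\nabla f\rangle/z$. Splitting $\nabla^2f$ along $\nabla f$ and its orthogonal complement gives
\[
|\nabla^2f|^2\ge2|\nabla z|^2-z'^2+\frac{(\Delta f-z')^2}{n-1}.
\]
Bochner's formula therefore yields
\[
z\Delta z\ge|\nabla z|^2-z'^2+\frac{(z^2+z'-\sigma)^2}{n-1}+\langle\nabla\sigma,\nabla f\rangle-2z^2z'-(n-1)\varrho z^2 .
\]
Let $c=\frac{n-3}{(n-1)(q-2)}$ and $X=uz^{q-3}\nabla z+(cz^{q-2}-\sigma z^{q-4})\nabla u$. Then
\[
\frac{\dv X}{uz^{q-4}}=z\Delta z+(q-3)|\nabla z|^2+\big(1+c(q-2)\big)z^2z'+cz^2\sigma-\langle\nabla\sigma,\nabla f\rangle-\sigma^2-(q-4)\sigma z' .
\]
When we insert the previous inequality, the terms in $z^2z'$ and in $\nabla\sigma$ cancel. With $\gamma=q-3+\frac1{n-1}>0$ we get
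\[
\frac{\dv X}{uz^{q-4}}\ge\gamma|\nabla z|^2+\frac{z^4}{n-1}-(n-1)\varrho z^2-C_q|\sigma|\big(|\sigma|+|\nabla z|+z^2\big).
\]
If $\chi$ is supported in $\{z>0\}$, then
\[
\int\chi^2\dv X\le2\int|\chi||\nabla\chi|\,uz^{q-3}\big(|\nabla z|+|\sigma|+|c|z^2\big).
\]
The claim follows from Young's inequality, because $1/\gamma\le C_n/q$ and $|c|\le3/q$.

If $q\ge4$ and $\chi$ is arbitrary, multiply it by $\min\{1,(z/\omega-1)_+\}$. The additional gradient term is at most a constant times $\int_{\{\omega<z<2\omega\}}\chi^2uz^{q-4}|\nabla z|^2$, which tends to $0$ as $\omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} i)]
The case $\kappa=0$ is contained in Theorem \ref{main}, so by scaling let $\kappa=1$. In Steps 1 and 2 we work with $h=g_0$, which corresponds to $\phi=\psi=0$.

\noindent{\bf Step 1 (a pointwise bound).} We claim that for suitable $T$ and $r$, depending only on $n$ and $\varepsilon$,
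\begin{equation}\label{pointwise}
I_n[K^r]^{1/n}\le n-1+\varepsilon/2\quad\text{on }M.
\end{equation}
Fix $y_0$ and put $\chi^2=e^{-nd(y_0,\cdot)}$. By the Bishop--Gromov inequality, $\int\chi^2\le C_n|B(y_0,1)|$. Let $q\ge\max\{n,4\}$ and $J=\int\chi^2I_q[K^0]/\int\chi^2$. Apply Lemma \ref{boch} to $K^0(\cdot,x)$ and to compactly supported approximations of $\chi$, and integrate in $x$. The bounds \eqref{fisher} and \eqref{theta} justify the passage to the limit. Together with H\"older's inequality they give
\[
(1-\delta)J\le\Big((n-1)^2+\frac{C_n}{\delta q}\Big)J^{1-2/q}+\frac{C_{n,q,\delta}}{T^2}.
\]
Choosing $\delta$ small, we conclude that $J^{1/q}\le n-1+\varepsilon/4$ whenever $q\ge q_0(n,\varepsilon)$ and $T\ge T_0(n,\varepsilon,q)$.

The Gaussian upper bound of Li and Yau \cite{LY} implies $H_r(y_0,\cdot)\le C_{n,r}\,\chi^2/|B(y_0,1)|$ for $0<r\le1$. From $|\nabla P_ru|\le e^{nr}P_r|\nabla u|$ and H\"older's inequality we get
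\[
I_n[K^r](y_0)^{1/n}\le I_q[K^r](y_0)^{1/q}\le e^{nr}\big(P_rI_q[K^0](y_0)\big)^{1/q}\le e^{nr}(C_{n,r}J)^{1/q}.
\]
Choosing first $r$ small, then $q$ large and then $T$ large proves \eqref{pointwise}.

\noindent{\bf Step 2 (diffuse measures).} Fix $\eta=\eta(n,\varepsilon)\le1/4$ with
\[
\frac{1+\eta}{(1-2\eta)(1-\eta)}\,(n-1+\varepsilon/2)\le n-1+\varepsilon .
\]
Since $\Delta\cosh d(y,\cdot)\le n\cosh d(y,\cdot)$, there is $R=R(n,\varepsilon)$ with $K^r(y,B(y,R))\ge1-\eta$ for all $y$. Let
\[
Y=\{y\in\Omega:\ k\,\nu K^r(B(y,R))\le\eta^{5n}/2\}.
\]
If $\nu(Y)\ge1-\eta$, then Lemma \ref{sample} with $\xi=1$ and \eqref{pointwise} give
\[
n(\mu^g_{k,n}|\Omega|_g)^{1/n}\le(n-1+\varepsilon)|\Omega|_{g_0}^{1/n}.
\]

\noindent{\bf Step 3 (concentrated measures).} Otherwise $Y'=\Omega\setminus Y$ has $\nu(Y')>\eta$. A $2R$-separated subset of $Y'$ has at most $2k\eta^{-5n}$ points. Hence the $1$-neighbourhood $O$ of $Y'$ satisfies $|O|_{g_0}\le C_{n,\varepsilon}k$. Now construct $h$ with $N=\eta^{-5n-1}D(n,1/n,\eta)\,k$, and let $K$ be a $(1/n)$-average for this metric. By Proposition \ref{loc}, Lemma \ref{sample} applies to $K$, $Y'$ and $\xi=(1-d_{g_0}(\cdot,Y'))_+$. By \eqref{fisher} and \eqref{vol},
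\[
\mu^g_{k,n}|\Omega|_g\le C_{n,\varepsilon}\big(|O|_h+|O|_{g_0}\big)\le C_{n,\varepsilon}k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} ii)]
We may assume that $\rho$ is smooth, and we use Section \ref{heat} with a small auxiliary $\kappa>0$. If $n=2$, take $N=0$. By \eqref{BE} and \eqref{pde}, the metric $h$ has curvature at least $-1$ and area $\kappa^2|M|_{g_0}+\|\rho\|$. It is then enough to apply part i) to $h$ and let $\kappa\to0$.

Let $n\ge3$ and $\kappa^n|M|_{g_0}\le1$. We claim that for every $\delta\in(0,1/n)$ there is $T=T(n,\delta)$ with the following property. For every $N$ there is $r\in[0,1]$ such that $\mathcal E=\int_MI_n[K^r]\,dv_h$ satisfies
\begin{equation}\label{claim}
(1-\delta)\mathcal E\le(n-1)^2\|\rho\|\,\mathcal E^{1-2/n}+\delta|M|_h .
\end{equation}
Granting this, Young's inequality and \eqref{vol} give
\[
(1-n\delta/2)\,\mathcal E\le(n-1)^n\|\rho\|^{n/2}+C_n\delta\big(\|\rho\|^{n/2}+1+N\big).
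\]
Take $N=\eta^{-5n}D(n,T,\eta)\,k$. By Proposition \ref{loc}, Lemma \ref{sample} applies to $K^r$ with $Y=\Omega$ and $\xi=1$. The theorem follows on choosing $\delta$ and $\eta$ small in terms of $n$ and $\varepsilon$.

To prove \eqref{claim} we apply Lemma \ref{boch} \emph{in the metric $g_0$}, with $q=n$, $\varrho=\rho$ and $u=K^r(\cdot,x)$, and integrate in $x$. Writing $\zeta=|\nabla\log u|_h$, we have $z=e^\phi\zeta$ and $\sigma=e^{2\phi}\theta$. Hence
\[
z^ndv_{g_0}=\zeta^ndv_h,\qquad\sigma^2z^{n-4}dv_{g_0}=\theta^2\zeta^{n-4}dv_h .
\]
Since $\int u\,dx=1$, H\"older's inequality bounds the curvature term by $(n-1)^2\|\rho\|\mathcal E^{1-2/n}$.

\noindent{\bf Case a ($n\ge4$).} Take $\chi=1$ and $r=0$. By \eqref{fisher} and \eqref{theta}, the last term in Lemma \ref{boch} contributes at most $C_{n,\delta}T^{-2}|M|_h$. So \eqref{claim} holds for large $T$.

\noindent{\bf Case b ($n=3$).} Let $\omega>0$. A logarithmic cutoff provides $\omega'>0$ and a smooth $\chi_0:[0,\infty)\to[0,1]$ with
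\[
\chi_0=0\text{ on }[0,\omega'],\qquad\chi_0=1\text{ on }[\omega,\infty),\qquad\int_0^\infty s\chi_0'(s)^2ds\le\omega.
\]
Define $F$ by $F''(s)=s\chi_0'(s)^2$ and $F(0)=F'(0)=0$, so that $0\le F'\le\omega$. The choice $\chi=\chi_0(\zeta)$ gives
\begin{equation}\label{three}
(1-\delta)\mathcal E\le4\|\rho\|\mathcal E^{1/3}+\frac C\delta\mathcal G(r)+\Big(\omega^3+\frac{C_\delta}{\omega'T^2}\Big)|M|_h,
\end{equation}
where $\mathcal G(r)=\iint uF''(\zeta)|\nabla\zeta|_h^2\,dx\,dv_h$.

We estimate $\mathcal G$ in the metric $h$. Since $\partial_ru=Lu$, Bochner's formula, Kato's inequality and \eqref{BE} give $(\partial_r-L)\zeta\le2\langle\nabla\log u,\nabla\zeta\rangle+2\zeta$ where $\zeta>0$. Consequently
\[
(\partial_r-L)\big(uF(\zeta)\big)\le-uF''(\zeta)|\nabla\zeta|^2+2\omega u\zeta .
\]
For $\Psi\ge0$ we have $\int L\Psi\,dv_h=\int\Psi\Delta U\,dv_h\le2\int\Psi\,dv_h$. Integrate in $y$, $x$ and $r$, using $F(\zeta)\le\omega\zeta$ and $I_1[K^r]\le C$. This gives $\int_0^1\mathcal G(r)\,dr\le C\omega|M|_h$, so $\mathcal G(r)\le C\omega|M|_h$ for some $r$. Choosing first $\omega$ small and then $T$ large in \eqref{three} proves \eqref{claim}.
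\end{proof}

Corollary \ref{cor} follows by raising part ii) to the power $p$ and taking the infimum over $g_0$ and $\rho$.

\appendix
\section{Optimality of the bounds}\label{app}

\begin{proof}[Proof of Proposition \ref{opt}]
i) Let $\omega_n\le(2\pi e/n)^{n/2}$ be the volume of the Euclidean unit ball. By \eqref{mono} and Weyl's law for the Laplacian, $pB_{p,n}^{1/p}\ge4\pi\omega_n^{-1/n}\ge\sqrt n$.

Let $M_j$ be a tower of finite normal covers of a compact hyperbolic $n$-manifold, with injectivity radius tending to infinity. By \cite{DW}, the number of Laplace eigenvalues of $M_j$ in $[0,\frac{(n-1)^2}4+s^2]$, divided by $|M_j|$, converges to the Plancherel measure of this interval. For $0<s\le1$ that measure is at most $c_ns^3$. With $k_j=\lceil2c_ns^3|M_j|\rceil$ and $j$ large, \eqref{mono} gives $p^2\mu_{k_j,p}^{2/p}\ge4\mu_{k_j,2}\ge(n-1)^2+4s^2$. Hence \eqref{CP} implies
\begin{equation}\label{low}
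p^{-p}\big((n-1)^2+4s^2\big)^{p/2}\le A_{p,n}+B_{p,n}(2c_n)^{p/n}s^{3p/n}.
\end{equation}
Letting $s\to0$ gives $A_{p,n}\ge((n-1)/p)^p$. Equality is incompatible with \eqref{low} if $3p/n>2$.

ii) Fix $j$ and $o\in M_j$. As $M_j$ is locally conformally flat, an inversion at $o$ produces a conformal metric on $M_j\setminus\{o\}$ which consists of a compact piece and the Euclidean end $\{|x|>1\}$. Multiply it by $\delta^2$. The end becomes $\{|x|>\delta\}$. The compact piece has volume $O(\delta^n)$, and on it the optimal $\rho$ for $\kappa=0$ has $\int\rho^q=O(\delta^{n-2q})$.

Now multiply the metric of the end by a fixed positive function equal to $1$ for $|x|\le1$ and to $|x|^{-4}$ for $|x|\ge2$. The result extends to a smooth conformal metric $g_0$ on $M_j$. For small $\delta$ it satisfies $|M_j|_{g_0}^{2/n-1/q}\|\rho\|_{L^q}\le C_{n,q}$. The modified theorem would thus give \eqref{low} with $A_{p,n}=0$, which is false.

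iii) The metric $e^{2w(s)}(ds^2+g_{\mathbb S^{n-1}})$ has Ricci eigenvalues
\begin{equation}\label{warp}
-(n-1)w''e^{-2w}\quad\text{and}\quad\big((n-2)(1-w'^2)-w''\big)e^{-2w}.
\end{equation}
Let $\ell\ge1$ and $\delta=e^{-\ell-2}$. Remove from $\mathbb R^n/j\mathbb Z^n$ the balls of radius $\delta$ centred at the $j^n$ integer points. Let $M_j$ be the double of the resulting manifold, with the conformal structure obtained by gluing through inversions. Put $r=\operatorname{dist}(x,\mathbb Z^n)$, and $s=\pm\log(r/\delta)$ on the two halves.

On each neck $\{|s|\le\ell+1\}$ the flat metric corresponds to $w=\log\delta+|s|$. Replace $w$ on $[-\ell,\ell]$ by a convex smoothing with $w''\le C/\ell$, and call $g_j$ the resulting metric. By \eqref{warp} we may take $\rho=w''e^{-2w}$ on the necks and $\rho=0$ elsewhere. So $W([g_j])\le C_nj^n\ell^{1-n/2}$, which tends to $0$ if $\ell=\ell_j$ is large enough.

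To bound $V([g_j])$ from below we use Ahlfors' argument for the Schwarz lemma. Let $R=e\sqrt n$, define $b$ by $b\log(R/\delta)=\pi/2$, and consider the continuous conformal metric
\[
g'=\Lambda(r)^2|dx|^2,\qquad\Lambda(r)=\frac b{r\sin(b\log(R/r))}\ge\frac1{r\log(R/r)}\ge\frac1{\sqrt n}.
\]
The function $\Lambda$ decreases on $[\delta,\sqrt n]$. The metric $g'$ corresponds to $e^w=b/\cos(bs)$. Hence it is smooth across the necks, and by \eqref{warp} its radial Ricci eigenvalue is $-(n-1)$.

Let $g_0\in[g_j]$ have $\Ric_{g_0}\ge-(n-1)$. Write $g'=e^{2u}g_0$ and let $x_0$ maximize $u$. Near $x_0$, replace $r$ by the distance to one integer point nearest to $x_0$. This gives a smooth metric $g''\le g'$ with equality at $x_0$, so $g''/g_0$ has a local maximum there. The formula for a conformal change gives $\Ric_{g''}\ge\Ric_{g_0}\ge-(n-1)e^{-2u}g''$ at $x_0$, whence $u(x_0)\le0$. Therefore $|M_j|_{g_0}\ge|M_j|_{g'}\ge n^{-n/2}j^n$, and $V([g_j])\to\infty$.
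\end{proof}

\end{document}
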